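# The Computational Threshold for Unwrapping Spiked Gaussian Vectors from Modulo-Reduced Measurements

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $X=H\xi+Z\in\mathbb R^k$ follow a spiked model with $r$ random spikes of per-coordinate strengths $\rho_1,\dots,\rho_r$, and suppose that $n$ copies of $X$ are observed modulo $\Delta$. We show that, for strong spikes, the cost of undoing the modulo is governed by the effective dimension $d=\sum_j\log\rho_j/\log\Delta$. We give a blind algorithm that recovers all samples exactly in time $2^{O(d)}\mathrm{poly}(k)$, for $d$ up to $(\log k)^{5/4}$ and, when $\Delta$ is large, further. It needs only $n\gtrsim d+\log k$, and it works at the optimal dynamic range $(1+\varepsilon)\sqrt{8\log(nk)}$. A reduction from learning with errors (LWE) gives a matching lower bound, which also holds for subspace estimation and for decoders that know $H$. If LWE is exponentially hard, then at polylogarithmic dynamic range polynomial time is possible if and only if $\sum_j\log\rho_j=O(\log k\log\log k)$. For spikes of polynomial strength this means $r=O(\log\log k)$. We also find the sharp information-theoretic threshold for informed unwrapping, which allows $r$ of order $k\log\log k/\log k$.

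## 1 Introduction

This paper asks when modulo-folded Gaussian data with a spiked covariance can be unfolded efficiently. Let $1\le r\le k$, and let $D=\mathrm{diag}(\rho_1,\dots,\rho_r)$ with all $\rho_j\ge1$. Let $G\in\mathbb R^{k\times r}$ have i.i.d. $\mathcal N(0,1)$ entries, and put $H=GD^{1/2}$. Given $H$, the samples $x_1,\dots,x_n$ are independent copies of

$$X=H\xi+Z\sim\mathcal N(0,\Sigma),\qquad \Sigma=HH^\top+I,\tag{1}$$

where $\xi$ and $Z$ are independent standard Gaussian vectors. Write $[x]\in[-\Delta/2,\Delta/2)^k$ for the coordinatewise reduction of $x$ modulo $\Delta$. We observe $y_i=[x_i]$.

*Unwrapping* means recovering the $x_i$ exactly. A decoder is *informed* if it knows $H$, and *blind* otherwise. For $r=1$ we have $\Sigma=\nu uu^\top+I$, with $u$ uniform on the sphere and $\nu=\rho_1\chi_k^2\approx k\rho_1$.

**Motivation.** Model (1) describes $r$ users received by $k$ antennas over a Rayleigh fading channel. A conventional analog-to-digital converter (ADC) needs a dynamic range larger than the amplitude at its antenna. A modulo ADC [OTHSW18] folds its input first, and relies on the correlation between antennas to undo the folding. It spends about $\log_2\Delta$ bits per sample at noise-level resolution. This saving can be used only if the decoder is efficient. Since channels vary, the decoder should also be blind.

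### 1.1 Related work

The optimal informed decoder is the MAP rule, which minimizes $x^\top\Sigma^{-1}x$ over $y+\Delta\mathbb Z^k$. The integer-forcing decoder [OE17] uses instead integer vectors $a$ with $a^\top\Sigma a\ll\Delta^2$, for which $[a^\top Y]=a^\top X$ with high probability. For uniformly random eigenvectors, the results of [DE17] show that $\Delta\ge C(k)|\Sigma|^{1/2k}$ suffices, with $C(k)$ growing in $k$.

Romanov and Ordentlich [RO21] gave a blind decoder whose guarantees deteriorate exponentially with $k$. Adaptive blind schemes appear in [WHOW21]. Our starting point is the later paper of Romanov and Ordentlich [RO22], which treats one spike in high dimension. They estimate $u$ by running PCA on the samples that fall in a ball. This works for $\Delta\gtrsim\sqrt{\log k}$ and $\nu=\mathrm{poly}(k)$, and their bound requires $n\gtrsim\sqrt\nu$. They do not analyze unwrapping, several spikes, or computational lower bounds.

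Given $H$, one folded sample is an instance of continuous LWE [BRST21]. That problem is known to be as hard as LWE [Reg09] when the secret has high dimension [GVV22]. Locating the threshold requires the opposite regime, down to $r=1$. We reach it by combining the ideas of [GVV22] with the modulus–dimension tradeoff of [BLPRS13].

Our sieve descends from the algorithm of Blum, Kalai and Wasserman [BKW03] and its approximate-collision variants [AFFP14, KF15]. It also uses sample amplification as in [Lyu05] and random perturbation as in [AKS01]. Those algorithms are given the matrix or lattice on which they sieve, whereas here $H$ is hidden.

**Our contributions.** Define the effective dimension

$$d=\sum_{j=1}^r\Big(1\vee\frac{\log\rho_j}{\log\Delta}\Big).\tag{2}$$

Theorem 1 unwraps blindly in time $2^{O(d)}\mathrm{poly}(k)$. Theorem 2 and Corollary 1 show that the exponent has the right order if LWE is exponentially hard. For strong spikes and polylogarithmic $\Delta$, these results determine when polynomial time is possible. Theorem 3 gives the exact information-theoretic threshold of the informed problem for every rank $r=o(k)$. Only Corollary 1 depends on an unproved hypothesis.

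**Notation.** We write $\vee,\wedge$ for maximum and minimum, $\|x\|$ for the Euclidean norm, $\|x\|_M^2=x^\top Mx$, and $|M|$ for the determinant. The standard basis vectors are $e_i$. Limits are taken as $k\to\infty$, and $k$ is always assumed large. A $\gamma$-CVP oracle takes a lattice coset and returns a point of it whose norm is at most $\gamma$ times the minimum. Running times are worst-case and at least the input length. As usual for LWE, real numbers are kept to polynomially many bits and the resulting rounding errors are ignored.

## 2 Proposed method

Fix $\varepsilon\in(0,1]$ and $A\ge1$. For a large constant $C_0$ and a large integer $B$, both depending only on $\varepsilon$ and $A$, set

$$m=\lceil C_0(d+\log k)\rceil,\qquad m_1=Bm,\qquad m_2=B^2m,\qquad J=\lceil m\log_2\Delta\rceil .$$

We work in one of two regimes, each with its own parameter $L$:

- *Sieve regime:* $\Delta\le(\log k)^6$ and $d\le(\log k)^{5/4}$. Here $\gamma=1$ and $L=(\log k)^{0.4}$.
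- *Oracle regime:* $\Delta\ge(\gamma(d+\log k))^4$ for some $\gamma\ge1$. Here $L=\Delta^{0.8}$.

**An observation.** Arrange the first $m$ samples as the columns of $\mathsf X=HS+\mathsf Z\in\mathbb R^{k\times m}$, and put $\mathsf Y=[\mathsf X]$. Given $S$, the *rows* of $\mathsf X$ are i.i.d. $\mathcal N(0,I+S^\top DS)$. So the rows follow model (1) too, in dimension $m$ in place of $k$.

Call $a\in\mathbb Z^k$ a *relation* if

$$\|a\|_1\le L\qquad\text{and}\qquad\|[\mathsf Y^\top a]\|\le L\sqrt m .$$

This condition can be checked from the folded data. It certifies that $a$ is a good integer-forcing vector.

**Proposition 1.** *In either regime, under condition (4) below, with probability $1-o(1)$ every relation $a$ satisfies $\|a\|_\Sigma\le15L$.*

**The algorithm.** A *halving chain* for coordinate $i$ is a sequence $b_0=e_i,b_1,\dots,b_J$ in $\mathbb Z^k$ such that $a_j=b_j-2b_{j+1}$ is a relation for each $j<J$. Put $a_J=b_J$. Then $e_i=\sum_{j=0}^J2^ja_j$, and we estimate the $i$th coordinate of a sample by

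$$\widehat X_i=\sum_{j=0}^J2^j\,[a_j^\top Y].\tag{3}$$

At $\Delta\approx\sqrt{\log k}$, our error bound for (3) is too weak to cover all $nk$ entries. We therefore use (3) on a small block only, and then extend along rows and along columns. To *decode with* a matrix $\widehat\Gamma$ means to minimize $\|x\|_{\widehat\Gamma^{-1}}$ over the observed coset, up to the factor $\gamma$.

> **Algorithm 1.** View the data as a $k\times n$ matrix. Let $\mathcal C$ be the set of columns $m+1,\dots,m+m_1$.
>
> 1. From $\mathsf Y$, compute halving chains for coordinates $1,\dots,m_2$ (Section 3.3).
> 2. Use (3) to unwrap the first $m_2$ rows on $\mathcal C$.
> 3. Form the $m_1\times m_1$ sample covariance of these $m_2$ rows. Decode every other row on $\mathcal C$ with it.
> 4. Cover the rows by $\lceil k/m\rceil$ groups of size $m$. For each group, form its $m\times m$ sample covariance over $\mathcal C$, and decode the group's part of every other column with it.

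### 2.1 Main results

**Theorem 1 (blind unwrapping).** *There is $C=C(\varepsilon,A)$ with the following property. Suppose that*

$$d\le k/C,\qquad C(d+\log k)\le n\le k^A,\qquad\Delta\ge(1+\varepsilon)\sqrt{8\log(nk)}.\tag{4}$$

*In each of the following cases, Algorithm 1 outputs $x_1,\dots,x_n$ with probability $1-o(1)$. It is given $d$, but not $H$, $D$ or $r$.*

1. *If $d\le(\log k)^{5/4}\vee\Delta^{1/5}$, it runs in time $2^{Cd}(k\log\Delta)^C$.*
2. *If $\Delta\ge(\gamma(d+\log k))^4$, it runs in time $(k\log\Delta)^C$ with a $\gamma$-CVP oracle for dimensions up to $C(d+\log k)$.*

We turn to lower bounds. For a prime $q$, the problem $\mathrm{LWE}(N,q)$ gives access to i.i.d. pairs $(a,b)\in\mathbb Z_q^N\times\mathbb R/q\mathbb Z$ with $a$ uniform. One must decide, with success probability $2/3$, between two cases:

- $b=\langle a,s\rangle+z$, where $s$ is a fixed uniformly drawn secret and $z\sim\mathcal N(0,N)$;
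- $b$ is uniform and independent of $a$.

This noise level lies in the range of Regev's worst-case reduction [Reg09].

*Detection* is the following task: given $H$ and $y_1,\dots,y_n$, distinguish model (1) from $y_i$ that are i.i.d. uniform on the cube and independent of $H$.

**Theorem 2 (reduction from LWE).** *There is a universal $C$ with the following property. Suppose that detection can be done in time $T$ with advantage at least $1/T$. Let $N\ge C$, and let $q\ge C\Delta N\sqrt{\log(TN)}$ be prime. Assume one of the following:*

- *(a) $N\le\sum_j\lfloor\log\rho_j/(2\log q)\rfloor$;*
- *(b) all $\rho_j$ equal $\rho$, $\;r\rho\ge q^2$, and $r>N\vee C\log T$.*

*Then $\mathrm{LWE}(N,q)$ can be solved in time $(TN\log q)^C$.*

We use two hypotheses about classical, possibly non-uniform, algorithms. Each is assumed for every constant $A'$, all large $N$, and all primes $N^2\le q\le N^{A'}$.

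- **(E)** $\mathrm{LWE}(N,q)$ requires time $2^{cN}$, for some $c=c(A')>0$.
- **(P)** $\mathrm{LWE}(N,q)$ requires time $N^{A'}$.

Hypothesis (P) is the usual cryptographic assumption. Hypothesis (E) says that the known exponential algorithms [HKM18] are optimal up to the constant in the exponent. An assumption of this strength is used, for example, in [Var26].

We say that an algorithm *succeeds weakly* if, with probability at least $0.1$, it does one of the following:

- it recovers $x_1$, possibly using $H$;
- it blindly outputs a unit vector whose projection on the column space of $H$ has squared norm at least $1/2$.

**Corollary 1 (the computational threshold).** *Let $r\le k/100$ and $\Delta\ge\sqrt{\log k}$.*

1. *Assume (E). If all $\rho_j\ge\Delta^{11}$ and $\Delta\le(d+\log k)^A$, then weak success requires time $2^{\Omega(d\wedge\Delta^{5/2})}$.*
2. *Assume (E). Let all $\rho_j\ge\Delta^{11}$, let $(\log k)^2\le n\le k^A$, and let $(1+\varepsilon)\sqrt{8\log(nk)}\le\Delta\le(\log k)^A$. Then blind unwrapping with probability $1-o(1)$ is possible in time $\mathrm{poly}(k)$ if and only if*
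$$\sum_{j=1}^r\log\rho_j=O(\log k\,\log\log k).$$
*The same criterion holds for each form of weak success.*
3. *Assume (P), and fix $\delta>0$. If $r\ge k^\delta$, all $\rho_j$ equal $\rho\le k^A$, and $\Delta\le k^{-\delta}\sqrt{r\rho}$, then no $\mathrm{poly}(k)$-time algorithm succeeds weakly.*

Without a bound on running time, far more is possible.

**Theorem 3 (the statistical threshold).** *Let $X\sim\mathcal N(0,\Sigma)$ with $\Sigma=U\Lambda U^\top$. Here $U$ is Haar distributed, and $\Lambda\succeq I$ is a fixed diagonal matrix with $r=o(k)$ entries different from $1$. Put*

$$\Delta_*=\sqrt{8\log k}\ \vee\ \sqrt{2\pi e}\,|\Sigma|^{1/2k}.$$

*The probability, over $U$ and $X$, that the MAP decoder recovers $X$ from $[X]$ tends to $1$ if $\Delta\ge(1+\varepsilon)\Delta_*$. It tends to $0$ if $\Delta\le(1-\varepsilon)\Delta_*$.*

**Discussion.** Consider first one spike, with $\nu\gtrsim k$ and $\Delta\approx\sqrt{\log k}$. The sample size drops from the $\sqrt\nu$ of [RO22] to $O(\log k)$. The admissible strength rises from $k^{O(1)}$ to $k^{O(\log\log k)}$, and under (E) it can rise no further. Because the samples are recovered exactly, every estimator for unfolded data keeps its guarantee, up to an $o(1)$ failure probability.

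Next take $r$ users with $\rho_j=k^{\Theta(1)}$. With high probability $|\Sigma|\le\prod_j(10k\rho_j)$. By Theorem 3, an informed decoder can serve order $k\log\log k/\log k$ users at $\Delta=(1+\varepsilon)\sqrt{8\log k}$. Under (E), an efficient decoder can serve only $O(\log\log k)$, and knowing the channel does not change this order.

With polynomially many equal users, Corollary 1(3) says that an efficient modulo receiver saves only $o(\log k)$ bits per sample over a conventional ADC. That item is essentially the hardness of continuous LWE [GVV22], read in our setting.

For larger dynamic ranges, Theorems 1 and 2 place the problem between two lattice problems. Suppose that $\Delta\ge(d+\log k)^8$ and all $\rho_j\ge\Delta^{11}$. Then blind unwrapping reduces to $\Delta^{1/8}$-CVP in dimension $O(d+\log k)$. In the other direction, LWE in dimension $\Omega(d)$ with modulus about $\Delta^5$ reduces to unwrapping.

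The second term of $\Delta_*$ is Poltyrev's limit [Pol94], which Haar–Siegel random lattices attain. As [RO22] stresses, spiked ensembles do not produce such lattices. Theorem 3 shows that they attain the limit anyway, once it exceeds $\sqrt{8\log k}$.

All these results are asymptotic. The constants in the sieve are large, and we do not claim that it is practical.

The next statement shows that the dynamic range in (4) is optimal, including its constant. It also shows that the sample size has the optimal order for strong spikes with $d\gtrsim\log k$.

**Proposition 2.** *No decoder recovers all $n$ samples with probability bounded away from zero if $\Delta\le(1-\varepsilon)\sqrt{8\log(nk)}$. No blind decoder does so if $\Delta\to\infty$, all $\rho_j\ge\Delta^{11}$, and $n\le d/4$.*

## 3 Analysis

This section proves Proposition 1 and Theorem 1. Two lemmas and the remaining results are proved in the Appendix, and Appendix F lists the standard facts we use.

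Put $\eta=\varepsilon/10$. By (4), we may assume $m_2\le k$ and $m+m_1\le n$. In both regimes,

$$1\le L\le\Delta^{0.8},\qquad10m_2\le\Delta^4,\qquad r\le d\le m/C_0,\qquad\textstyle\prod_j\rho_j\le\Delta^d .$$

### 3.1 High level view

Call a positive definite $p\times p$ matrix $\Gamma$ *regular* if

$$\|t\|_{\Gamma^{-1}}^2\ \ge\ (1-\eta)\|t\|^2\ \wedge\ p\Delta^{-0.1}\qquad\text{for all }t\in\mathbb Z^p.\tag{5}$$

In particular, $\|t\|_{\Gamma^{-1}}\ge\Delta^{-0.05}$ for all integer $t\ne0$. Regularity is a higher-rank form of the fact, central to [RO22], that a random segment stays away from nonzero lattice points.

**Lemma 1.** *Let $m\le p\le m_2$, and let $G'\in\mathbb R^{p\times r}$ be standard Gaussian. Then $I+G'DG'^\top$ is regular with probability $1-O(k^{-2})$.*

The proof is in Appendix A. We first use regularity to show that halving chains unwrap correctly. We then show how to find the chains. Finally we analyze steps 3 and 4.

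### 3.2 Unwrapping with relations

Put $\Gamma_0=I+S^\top DS$. Let $\mathcal E$ be the event that $\Gamma_0$ is regular and that

$$\tfrac12\sqrt m\,\|v\|\le\|S^\top v\|\le2\sqrt m\,\|v\|\qquad\text{for all }v\in\mathbb R^r,\tag{6}$$

$$\|G^\top e_i\|\vee\|\mathsf Z^\top e_i\|\vee\|\mathsf X^\top e_i\|_{\Gamma_0^{-1}}\le2\sqrt m\qquad\text{for all }i\le k.\tag{7}$$

By Lemma 1 and (F1), $\Pr(\mathcal E)=1-o(1)$.

**Proof of Proposition 1.** Assume $\mathcal E$, and let $a$ be a relation. Write $\mathsf X^\top a=v+\Delta t$, where $v=[\mathsf Y^\top a]$ and $t\in\mathbb Z^m$. By (7) and $\Gamma_0\succeq I$,

$$\Delta\|t\|_{\Gamma_0^{-1}}\le2\sqrt m\,\|a\|_1+\|v\|\le3L\sqrt m .$$

Thus $\|t\|^2_{\Gamma_0^{-1}}\le9m\Delta^{-0.4}<m\Delta^{-0.1}$, and (5) gives $\Delta\|t\|\le4L\sqrt m$. Hence

$$\|S^\top H^\top a\|\le\|v\|+\Delta\|t\|+\|\mathsf Z^\top a\|\le7L\sqrt m .$$

By (6), $\|H^\top a\|\le14L$. Therefore $\|a\|_\Sigma\le\|H^\top a\|+\|a\|\le15L$. ∎

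**Lemma 2.** *The probability that step 1 finds all its chains and step 2 makes an error is $o(1)$.*

**Proof.** On $\mathcal E$, every chain satisfies $\|b_{j+1}\|_\Sigma\le\frac12(\|b_j\|_\Sigma+15L)$. Also $\|b_0\|_\Sigma\le1+2\sqrt m\,\Delta^{d/2}\le2^J$. Hence $\|a_j\|_\Sigma\le16L$ for all $j\le J$.

Given $H$, the columns in $\mathcal C$ are independent of $\mathcal E$ and of the chains. Formula (3) is exact unless $|a_j^\top X|\ge\Delta/2$ for some $j$. A union bound gives error probability at most

$$2m_1m_2(J+1)\exp\!\Big(-\frac{\Delta^2}{2048L^2}\Big)\le\Delta^{O(1)}e^{-\Delta^{0.4}/2048}=o(1).\qquad∎$$

### 3.3 Finding halving chains

To *halve* $b\in\mathbb Z^k$ is to find $b'\in\mathbb Z^k$ such that $b-2b'$ is a relation. Step 1 consists of $m_2J$ halvings.

**The oracle regime.** We use only vectors supported on the first $m_2$ coordinates. By Lemma 1, we may assume that the corresponding block $\Sigma_0$ of $\Sigma$ is regular. By (F4), the lattice $\Sigma_0^{1/2}\mathbb Z^{m_2}$ then has covering radius at most $m_2\Delta^{0.05}/2$.

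So every class $b+2\mathbb Z^{m_2}$ contains a vector $a$ with $\|a\|_\Sigma\le m_2\Delta^{0.05}$. On $\mathcal E$ this vector satisfies

$$\|\mathsf X^\top a\|\le2\sqrt m\,(\|H^\top a\|+\|a\|_1)\le4m_2\|a\|_\Sigma .$$

Hence the lattice coset

$$\{(a,\ \mathsf Y^\top a+\Delta t):\ a\in b+2\mathbb Z^{m_2},\ t\in\mathbb Z^m\}$$

contains a point of norm at most $5m_2^2\Delta^{0.05}$. This coset is known to the decoder, and the oracle returns a point at most $\gamma$ times longer. Since $5\gamma m_2^{5/2}\Delta^{0.05}\le\Delta^{0.8}=L$, the first component of that point is a relation. This halves $b$.

**The sieve regime.** The polynomial loss in $m$ above is too large when $\Delta\approx\sqrt{\log k}$. We look instead for sparse relations among all $k$ rows. Put

$$\ell=\log k,\qquad w=\lceil\ell^{0.3}\rceil,\qquad\sigma=\ell^{0.35},\qquad K=\lfloor0.04\log_2\ell\rfloor ,$$

and recall that $L=\ell^{0.4}$ and $\ell\le m=O(\ell^{5/4})$.

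Let $c^{(u)}$ denote a sum of $u$ independent uniform elements of $\{\pm e_1,\dots,\pm e_k\}$. An *item* is a draw of

$$V=2\mathsf X^\top c^{(w)}+\sigma\omega,\qquad\omega\sim\mathcal N(0,I_m).$$

The decoder draws $c^{(w)}$ and $\omega$ itself, and computes $[V]$ from $\mathsf Y$. Let $F$ be the density of $V$ given $\mathsf X$. Call $b\in\mathbb Z^k$ *admissible* if $\|b\|_1\le\sigma$ and $\|G^\top b\|\le2\sqrt m$. On $\mathcal E$, every $e_i$ is admissible.

The items are far from uniform on the torus, so the usual analysis of [BKW03] does not apply. We replace uniformity by the following overlap bound, proved in Appendix B.

**Lemma 3.** *With probability $1-o(1)$, every admissible $b$ satisfies*

$$\int F(x)\wedge F(x+\mathsf X^\top b)\,dx\ \ge\ e^{-13m}.$$

**Lemma 4.** *In the sieve regime, all chains can be found in time $2^{O(m)}$, with probability $1-o(1)$.*

**Proof.** Condition on data for which $\mathcal E$ and the conclusion of Lemma 3 hold.

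*The tables.* Split the $m$ coordinates into $K$ blocks of size at most $\lceil m/K\rceil$. Split $\mathbb R/\Delta\mathbb Z$ into $\lceil\Delta\rceil$ equal arcs. Table $j$ has one slot for each assignment of arcs to the coordinates of block $j$. Since $\log\Delta=O(K)$, there are at most $e^{C_1m}$ slots in all, for a constant $C_1$.

To *process* a point of the torus, do the following for $j=1,\dots,K$. Look up the slot of table $j$ determined by the current point. If it holds an entry, subtract that entry and continue. If it is empty, the point is *stuck*. A point that is never stuck *passes*.

Starting with empty tables, process $R=\lceil e^{(C_1+15)m}\rceil$ independent items. Whenever one is stuck, store its current value in the empty slot, together with its expression as a signed sum of items. Then freeze the tables.

Let $\pi_i$ be the probability that a fresh item is stuck, given the tables after $i$ items. Entries never change, so $\pi_i$ is nonincreasing in $i$. Each stuck item fills a slot, so $\sum_{i<R}\mathbb E\pi_i\le e^{C_1m}$. It follows that $\mathbb E\pi_R\le e^{-15m}$. Hence $\pi_R\le e^{-14m}$ with probability at least $1-e^{-m}$.

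*Halving an admissible $b$.* Draw a fresh item $V$ and process $[V-\mathsf X^\top b]$, which is computable from $\mathsf Y$. By Lemma 3, this point passes with probability at least $e^{-13m}-\pi_R\ge e^{-14m}$. So one of $\lceil e^{15m}\rceil$ independent attempts passes, except with probability $\exp(-e^m)$.

By induction on $j$, a point that has cleared tables $1,\dots,j$ involves a signed sum of $2^j$ items, and its coordinates in the first $j$ blocks are within $2^{j-1}$ of $\Delta\mathbb Z$. A passing attempt therefore gives

$$\big\|[\,2\mathsf X^\top b'+\sigma\omega'-\mathsf X^\top b\,]\big\|\le2^K\sqrt m ,$$

where $b'$ and $\omega'$ are signed sums of $2^K$ of the drawn vectors $c^{(w)}$ and $\omega$, respectively.

Only $2^{O(m)}$ items are drawn in all of step 1. So with probability $1-o(1)$ they all have $\|\omega\|\le C_2\sqrt m$, for a constant $C_2$. Then

$$\|b'\|_1\le2^Kw\le\sigma,\qquad\|b-2b'\|_1\le3\sigma\le L,$$

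$$\|[\mathsf Y^\top(b-2b')]\|\le2^K(1+C_2\sigma)\sqrt m\le L\sqrt m .$$

So $a=b-2b'$ is a relation.

Since $D\succeq I$, Proposition 1 gives $\|G^\top a\|\le\|H^\top a\|\le15L$. Thus $\|G^\top b'\|\le\sqrt m+7.5L\le2\sqrt m$. The vector $b'$ is again admissible, and the chain can be continued. A union bound over the $m_2J$ halvings finishes the proof. ∎

### 3.4 Concluding the analysis

**Lemma 5.** *Let $\Gamma$ be a regular $p\times p$ matrix with $p\le m_2$. Let $\widehat\Gamma$ be fixed, with $(1-\eta)\Gamma\preceq\widehat\Gamma\preceq(1+\eta)\Gamma$. Then decoding with $\widehat\Gamma$ recovers $x\sim\mathcal N(0,\Gamma)$ from $[x]$, except with probability at most $e^{-p/2}+6p(nk)^{-1-\varepsilon}$.*

**Proof.** Put $M=\widehat\Gamma^{-1}$, and let $x+\Delta t$ be the output. Except with probability $e^{-p/2}$, we have $\|x\|_{\Gamma^{-1}}\le2\sqrt p$. In that case $\Delta\|t\|_M\le2\gamma\|x\|_M$ gives

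$$\Delta\|t\|_{\Gamma^{-1}}\le5\gamma\sqrt p .$$

In the oracle regime this implies $\|t\|_{\Gamma^{-1}}<\Delta^{-0.05}$, so $t=0$.

In the sieve regime $\gamma=1$, and (5) forces $\|t\|^2_{\Gamma^{-1}}\ge(1-\eta)\|t\|^2$. Fix a nonzero $t$ with this property. It can be output only if $x^\top Mt\le-\frac\Delta2\|t\|_M^2$. The left side is a centered Gaussian with variance at most $\|t\|_M^2/(1-\eta)$. Moreover $\|t\|_M^2\ge(1-\eta)^2\|t\|^2$. So the probability is at most $e^{-\lambda\|t\|^2}$, where

$$\lambda=(1-\eta)^3\Delta^2/8\ge(1+\varepsilon)\log(nk).$$

Summing over $t$ with (F2) proves the lemma. ∎

**Proof of Theorem 1.** Steps 1 and 2 succeed with probability $1-o(1)$, by Section 3.3 and Lemma 2. We analyze steps 3 and 4 with sample covariances formed from the true entries. These agree with the matrices the algorithm uses as long as no earlier error has occurred.

For step 3, condition on the vectors $\xi$ of the columns in $\mathcal C$. The rows restricted to $\mathcal C$ are then i.i.d. Gaussian. Their covariance is regular with high probability, by Lemma 1. By (F1), the sample covariance of the first $m_2=Bm_1$ rows is within a factor $1\pm\eta$ of it, except with probability $2e^{-m_1}$. This sample covariance is independent of the other rows, so Lemma 5 applies to each of them.

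For step 4, condition on $H$ instead. The columns are i.i.d. Gaussian, and the same argument applies to each group, with failure probability $O(k^{-2})$ per group for the hypotheses of Lemma 5.

The vectors decoded in steps 3 and 4 have total length at most $3nk$. So the total error probability is at most

$$o(1)+3nk\big(e^{-m/2}+6(nk)^{-1-\varepsilon}\big)=o(1).$$

This proves item 2.

For item 1, exact CVP in dimension $O(m)$ takes time $2^{O(m)}$ times a polynomial in the input length [MV13]. If $\Delta\le(\log k)^6$, then $\Delta^{1/5}\le(\log k)^{5/4}$, so we are in the sieve regime. Otherwise $d+\log k\le\Delta^{5/24}+\Delta^{1/6}\le\Delta^{1/4}$, so we are in the oracle regime with $\gamma=1$. Since $2^{O(m)}=2^{O(d)}k^{O(1)}$, the running time follows. ∎

## Appendix A. Proof of Lemma 1

We treat long and short integer vectors separately. The first lemma plays the role of Siegel's mean value formula.

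**Lemma 6.** *Let $f:\mathbb R^p\to[0,\infty)$ be a nonincreasing function of the norm, and let $\kappa>0$. Then*

$$\sum_{t\in\mathbb Z^p,\ \|t\|\ge\kappa\sqrt p}f(t)\le\Big(1+\frac1{2\kappa}\Big)^p\int f .$$

**Proof.** Put $\alpha=1+1/(2\kappa)$. If $\|t\|\ge\kappa\sqrt p$ and $u\in t+[-\frac12,\frac12)^p$, then $\|u\|\le\alpha\|t\|$. Hence $f(t)\le f(u/\alpha)$. Integrate over these disjoint unit cubes. ∎

**Lemma 7.** *There are $\kappa\in(0,1)$ and $c>0$, depending only on $\eta$, such that the following holds. Let $P$ project onto a uniformly random subspace of $\mathbb R^p$ of dimension $r\le\eta p/4$. With probability at least $1-2e^{-cp}$, every $t\in\mathbb Z^p$ with $\|t\|\le\kappa\sqrt p$ satisfies $\|Pt\|^2\le\eta\|t\|^2$.*

**Proof.** For fixed $t$, we have $\mathbb E\|Pt\|\le\frac12\sqrt\eta\,\|t\|$. By concentration on the sphere, the claim fails for this $t$ with probability at most $2e^{-c_1\eta p}$, for a universal $c_1\in(0,1]$. By (F2) with $\lambda=1/\kappa$, the number of vectors $t$ in question is at most $e^{\kappa p}(1+3e^{-1/\kappa})^p\le e^{4\kappa p}$. Take $\kappa=c_1\eta/8$. ∎

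**Proof of Lemma 1.** Put $\Gamma=I+G'DG'^\top$. Except with probability $e^{-p/2}$, the operator norm of $G'$ is at most $3\sqrt p$. Then, for $C_0\ge100$,

$$|\Gamma|\le\prod_j(1+9p\rho_j)\le(10p)^r\Delta^d\le\Delta^{5d}\le\Delta^{0.05p}.$$

Condition on a spectrum satisfying this bound. The eigenvectors remain Haar distributed.

Let $P$ project onto the column space of $G'$. Since $\Gamma^{-1}\succeq I-P$, Lemma 7 gives (5) for all $\|t\|\le\kappa\sqrt p$, except with probability $2e^{-cp}$.

For longer $t$, apply Lemma 6 to $f(u)=\Pr(\|u\|^2_{\Gamma^{-1}}\le p\Delta^{-0.1})$. Its integral is the volume of the ellipsoid in question, which by (F2) is at most $(2\pi e\Delta^{-0.05})^{p/2}$. Since $\Delta\to\infty$, the expected number of long vectors violating (5) is at most $e^{-p}$. Finally $p\ge C_0\log k$, so all failure probabilities are $O(k^{-2})$ for large $C_0$. ∎

## Appendix B. Proof of Lemma 3

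**A local limit estimate.** For $u\in\{w,2w\}$, $0<\lambda\le16m$ and $\mu\in\mathbb R^r$, define

$$\Phi_{u,\lambda}(\mu)=\mathbb E\Big[e^{-\lambda\|\mu-H^\top c^{(u)}\|^2/2}\,\Big|\,H\Big],\qquad W_{u,\lambda}=|I+u\lambda D|^{-1/2}.$$

We claim that for fixed $u$ and $\lambda$, with probability at least $1-k^{-1/8}$ over $H$,

$$\sup_\mu\Big|\frac{\Phi_{u,\lambda}(\mu)}{W_{u,\lambda}}-e^{-\frac12\mu^\top(uD+\lambda^{-1}I)^{-1}\mu}\Big|\le k^{-1/8}.\tag{8}$$

Let $h_i=H^\top e_i$, and put

$$\psi(\theta)=\frac1k\sum_{i=1}^k\cos\langle\theta,h_i\rangle,\qquad\phi(\theta)=\mathbb E_H\psi(\theta)=e^{-\theta^\top D\theta/2}.$$

Take $\theta\sim\mathcal N(0,\lambda I_r)$. Then $\Phi_{u,\lambda}(\mu)=\mathbb E_\theta\,e^{\mathrm i\langle\theta,\mu\rangle}\psi(\theta)^u$. Replacing $\psi$ by $\phi$ in this formula gives $W_{u,\lambda}$ times the exponential in (8). So the left side of (8) is at most $W_{u,\lambda}^{-1}\,\mathbb E_\theta|\psi^u-\phi^u|$.

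By Hoeffding's inequality, $\mathbb E_H|\psi-\phi|^j\le(Cj/k)^{j/2}\le k^{-j/3}$ for $1\le j\le u$ and every $\theta$. By concavity of the logarithm,

$$\mathbb E_\theta\,\phi^{u-j}=|I+(u-j)\lambda D|^{-1/2}\le W_{u,\lambda}^{1-j/u}.$$

Moreover,

$$\log|I+u\lambda D|\le r\log(1+u\lambda)+d\log\Delta=O(\ell^{5/4}\log\ell)=o(u\ell),$$

so $W_{u,\lambda}^{-1/u}\le k^{0.01}$. Expanding $\psi^u=(\phi+(\psi-\phi))^u$ now gives

$$W_{u,\lambda}^{-1}\,\mathbb E_H\mathbb E_\theta|\psi^u-\phi^u|\le\sum_{j=1}^u\binom uj k^{-j/3}k^{0.01j}\le k^{-1/4}.$$

Markov's inequality proves (8).

From now on assume $\mathcal E$, and assume (8) for the pairs $(2w,\lambda_1)$ and $(w,\lambda_2)$, where $\lambda_1=16m/\sigma^2$ and $\lambda_2=m/(2\sigma^2)$. Since $2w\lambda_1=64\,w\lambda_2$, we have $W_{w,\lambda_2}\le8^rW_{2w,\lambda_1}$.

Let $b$ be admissible, and put $v=\mathsf X^\top b$. We use the inequality

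$$\int F(x)\wedge F(x+v)\,dx\ge\frac{\int F(x)F(x+v)\,dx}{\sup F}.\tag{9}$$

**The numerator.** It is the density at $v$ of the difference of two independent items, namely

$$(4\pi\sigma^2)^{-m/2}\,\mathbb E\exp\big(-\|v-2\mathsf X^\top c^{(2w)}\|^2/(4\sigma^2)\big).$$

Put $\mu=H^\top b/2$. By (6), (7) and $\|b-2c^{(2w)}\|_1\le2\sigma$,

$$\|v-2\mathsf X^\top c^{(2w)}\|\le4\sqrt m\,\|\mu-H^\top c^{(2w)}\|+4\sigma\sqrt m .$$

So the numerator is at least $(4\pi\sigma^2)^{-m/2}e^{-8m}\Phi_{2w,\lambda_1}(\mu)$.

Admissibility gives $\frac12\mu^\top(2wD)^{-1}\mu=\|G^\top b\|^2/(16w)\le m/(4w)$, and this is $o(\ell)$. By (8),

$$\Phi_{2w,\lambda_1}(\mu)\ge\big(e^{-m/(4w)}-k^{-1/8}\big)W_{2w,\lambda_1}\ge\tfrac12e^{-m}\,W_{2w,\lambda_1}.$$

**The denominator.** Given $x\in\mathbb R^m$, write its projection on the range of $S^\top$ as $2S^\top\mu'$. By (6), $\|x-2S^\top H^\top c^{(w)}\|\ge\sqrt m\,\|\mu'-H^\top c^{(w)}\|$. By (7), $\|2\mathsf Z^\top c^{(w)}\|\le\sigma\sqrt m$. Hence

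$$\|x-2\mathsf X^\top c^{(w)}\|^2\ge\tfrac m2\|\mu'-H^\top c^{(w)}\|^2-\sigma^2m .$$

Together with (8), this gives

$$F(x)\le(2\pi\sigma^2)^{-m/2}e^{m/2}\,\Phi_{w,\lambda_2}(\mu')\le2\,(2\pi\sigma^2)^{-m/2}e^{m/2}\,W_{w,\lambda_2}.$$

The ratio in (9) is therefore at least $\frac14\,2^{-m/2}e^{-9.5m}8^{-r}\ge e^{-13m}$. ∎

## Appendix C. Proof of Theorem 2

Let $\tau=C'\sqrt{\log(TN)}$ for a large universal $C'$. We may assume $q\ge4\Delta N\tau$.

The reduction uses $(TN)^{O(1)}$ samples, with an exponent that does not depend on $C'$. Each sample incurs a total variation error $O(Ne^{-\pi^2\tau^2})$, from (F3). These errors sum to less than $0.01$, and we omit them below. Steps 1–3 follow the LWE case. The uniform case is recorded after them.

**Step 1: a short secret** [ACPS09]. Collect $N$ samples whose vectors $a$ form the rows of a matrix $A_0$ that is invertible modulo $q$. With high probability $2N$ draws suffice. Rounding their right-hand sides to integers gives $\bar b=A_0s_0+s$, where $s_0$ is the original secret and $s\in\mathbb Z^N$ is the rounded noise.

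Map each further sample $(a,b)$ to $(a',\,b+\langle a',\bar b\rangle)$, where $a'=-A_0^{-\top}a$. The result is an LWE sample with secret $s$. With probability $1-e^{-\Omega(N)}$ we have $\|s\|\le2N$. Fix such an $s$, and write $(a,b)$ for the new samples.

**Step 2: continuous coefficients.** Draw $\omega\sim\mathcal N(0,\tau^2I_N)$ and $z'\sim\mathcal N(0,4N^2\tau^2)$. Put $\tilde a=(a+\omega)/q$ and $\tilde b=(b+z')/q$, both modulo $1$. Then

$$\tilde b\equiv\langle\tilde a,s\rangle+z_1/q\pmod1,\qquad z_1=z+z'-\langle\omega,s\rangle .$$

Given $z_1$, the vector $\omega$ is Gaussian with covariance $\tau^2I-\tau^4ss^\top/\mathrm{Var}(z_1)\succeq\frac12\tau^2I$. By (F3) and the uniformity of $a$, we may treat $\tilde a$ as uniform on $(\mathbb R/\mathbb Z)^N$ and independent of $z_1$.

**Step 3: packing many coordinates into one Gaussian.** Split the $N$ coordinates into $r$ blocks of sizes $N_j\ge0$. In case (a), choose the sizes so that $q^{2N_j}\le\rho_j$. In case (b), take $N_j=1$ for $j\le N$ and $N_j=0$ otherwise.

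For independent standard Gaussians $g_j$ and $\omega'_{j,i}$, consider

$$v_{j,i}=\tau\big(q^{i-1}g_j+\omega'_{j,i}/q\big),\qquad1\le i\le N_j .$$

Given $v_{j,1},\dots,v_{j,i-1}$, the variable $g_j$ has precision $\sum_{l=0}^{i-1}q^{2l}\le2q^{2(i-1)}$. So $v_{j,i}$ has conditional variance at least $\tau^2/2$. By (F3), its residue modulo $1$ is conditionally uniform, up to the omitted error.

We can therefore generate these variables from $\tilde a$. For $i=1,\dots,N_j$ in turn, draw $v_{j,i}$ from $\tilde a_{j,i}+\mathbb Z$, with weights proportional to its conditional Gaussian density. This is a one-dimensional discrete Gaussian, which can be sampled efficiently. Then draw $g_j$ from its Gaussian law given the whole block.

The resulting $g$ and $\omega'$ are independent standard Gaussian vectors, independent of $z_1$, and $v\equiv\tilde a\pmod1$. Put $h=D^{1/2}g$. Then

$$\Delta\tilde b\equiv\langle h,\zeta\rangle+z_2\pmod\Delta,$$

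where

$$\zeta_j=\frac{\Delta\tau}{\sqrt{\rho_j}}\sum_{i=1}^{N_j}q^{i-1}s_{j,i},\qquad z_2=\frac\Delta q\big(z_1+\tau\langle\omega',s\rangle\big).$$

The noise $z_2$ is a centered Gaussian independent of $h$. Its variance is

$$\Delta^2\big(N+4N^2\tau^2+2\tau^2\|s\|^2\big)/q^2\le1 .$$

Guess the integer $\|s\|^2\in\{0,\dots,4N^2\}$, and add independent Gaussian noise to bring this variance up to $1$. We may also add $\langle h,\xi'\rangle$ for any $\xi'\in\mathbb R^r$ of our choice. With the right guess, $k$ samples yield

$$\big(H,\ [H(\zeta+\xi')+Z]\big).\tag{10}$$

In the uniform case, every guess and every $\xi'$ yield $H$ together with an independent uniform vector.

**Step 4: randomizing the secret.** We first turn the detection algorithm into a test for one sample. Place that sample in a uniformly random column. Fill the earlier columns from model (1), using $H$, and fill the later columns uniformly. By telescoping, this test has advantage at least $\delta=1/(nT)$.

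Let $p(\xi)$ be its acceptance probability on $(H,[H\xi+Z])$. Let $p_0$ be its acceptance probability in the uniform case. The set

$$\Xi=\{\xi:\ |p(\xi)-p_0|\ge\delta/2\}$$

then has standard Gaussian measure at least $\delta/2$.

In case (a), $\|\zeta\|\le\sqrt2\,\Delta\tau\|s\|/q\le1$. Draw $\xi'\sim\mathcal N(0,I_r)$. The Cauchy–Schwarz inequality, used as in [BLLSS15], gives

$$\Pr(\zeta+\xi'\in\Xi)\ge e^{-\|\zeta\|^2}(\delta/2)^2\ge\delta^2/11 .$$

In case (b), first make the test multiply $H$ on the right by a fresh Haar orthogonal matrix. This preserves the advantage and makes $\Xi$ rotation invariant. Here $\zeta_r=0$, and $\|\zeta\|=\Delta\tau\|s\|/\sqrt\rho\le\sqrt r/2$ is determined by the right guess.

Draw $\chi\sim\chi^2_r$, and put $\xi'=\sqrt{(\chi-\|\zeta\|^2)\vee0}\;e_r$. Then $\|\zeta+\xi'\|^2=\chi$ unless $\chi<r/4$. The exception has probability $e^{-\Omega(r)}\le\delta/4$. So $\zeta+\xi'\in\Xi$ with probability at least $\delta/4$.

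**The decision.** For each guess, draw $\lceil100/\delta^2\rceil$ vectors $\xi'$. For each of them, use fresh instances (10) to estimate the acceptance probability of the test to within $\delta/10$. Estimate $p_0$ to the same accuracy by simulation. By Hoeffding's inequality, $(TN)^{O(1)}$ samples make all estimates accurate with probability $0.99$.

Answer "LWE" if some estimate differs from that of $p_0$ by more than $\delta/4$. With accurate estimates, this never happens in the uniform case. In the LWE case it happens as soon as the right guess meets a $\xi'$ with $\zeta+\xi'\in\Xi$, which has probability at least $0.99$. ∎

## Appendix D. Proof of Corollary 1

We first show that weak success gives detection with constant advantage, at polynomial extra cost.

Given a blind estimator, accept if its output has squared projection at least $1/2$ on the column space of $H$. On uniform data the output is independent of $H$. By Markov's inequality, the test then accepts with probability at most $2r/k\le0.02$.

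Given an unwrapper, take a detection instance with $k+1$ rows. Run the unwrapper on the first $k$ rows, with matrix $H$, to get an estimate $\widehat x$ of the first sample. Let $h$ be the last row of the channel, and let $y$ be the last entry of the first observation. Accept if

$$\big|[\,y-h^\top H^\dagger\widehat x\,]\big|\le\sqrt\Delta .$$

On uniform data this has probability $2/\sqrt\Delta=o(1)$. Under the model, if $\widehat x$ is correct, the residual is congruent to a variable with second moment $1+r/(k-r-1)\le2$. So the test accepts with probability at least $0.1-o(1)$.

Let $T$ be the running time of the resulting test.

**Item 1.** Put $d'=d\wedge\Delta^{5/2}$. We may assume $d'\ge\log k$ and $T\le2^{d'}$, since otherwise the bound is immediate.

Take a prime $q\in[\Delta^5,2\Delta^5]$ and $N=\lfloor d'/22\rfloor$. Since $\rho_j\ge\Delta^{11}\ge q^2$,

$$\Big\lfloor\frac{\log\rho_j}{2\log q}\Big\rfloor\ge\frac{\log\rho_j}{22\log\Delta},$$

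so condition (a) holds. Also $\Delta N\sqrt{\log(TN)}=O(\Delta^{4.75})=o(q)$. Finally $\Delta\le(2d')^A$, so $N^2\le q\le N^{6A}$. Theorem 2 and (E) give $T\ge2^{\Omega(d')}$.

**Item 2.** Here $\log\Delta=\Theta(\log\log k)$, so the criterion says that $d=O(\log k)$. If it holds, Theorem 1(1) unwraps in polynomial time. The vector $x_1/\|x_1\|$ then succeeds as an estimator, because $\rho_j\to\infty$.

If the criterion fails, then $(d\wedge\Delta^{5/2})/\log k$ is unbounded, and item 1 rules out polynomial time.

**Item 3.** Take $N=\lfloor k^{\delta/4}\rfloor$ and a prime $q\in[\Delta N^2,2\Delta N^2]$. Then $q\le\sqrt{r\rho}$ and $q=N^{O(1)}$. If $T=\mathrm{poly}(k)$, Theorem 2(b) applies and contradicts (P). ∎

## Appendix E. Proofs of Proposition 2 and Theorem 3

We use the following fact twice. For a deterministic decoder in dimension $p$, the set of correctly decoded vectors meets each coset of $\Delta\mathbb Z^p$ at most once. Its volume is therefore at most $\Delta^p$. Randomized decoders are covered by averaging.

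**Proof of Proposition 2.** Reveal all the signals $H\xi$ to the decoder. It must then recover $nk$ independent standard Gaussians from their residues. The best guess is the residue itself. So the success probability is at most $\Pr(|\mathcal N(0,1)|\le\Delta/2)^{nk}$, which tends to $0$ when $\Delta\le(1-\varepsilon)\sqrt{8\log(nk)}$.

For the second claim, reveal $D$ and the matrix $S_n\in\mathbb R^{r\times n}$ of all the vectors $\xi$. The rows of the data become independent $\mathcal N(0,\Gamma)$ vectors, where $\Gamma=I+S_n^\top DS_n$. The first row is recovered with probability at most $\Delta^n|\Gamma|^{-1/2}$.

Put $p=n\wedge r$. By the Cauchy–Binet formula, $|\Gamma|\ge\rho_1\cdots\rho_p\,Q$, where $Q$ is the squared determinant of a $p\times p$ standard Gaussian matrix. Now $Q$ is a product of $p$ independent chi-square variables, so $\mathbb EQ^{-1/4}\le C^p$. Hence $Q\ge\Delta^{-p}$ with probability $1-o(1)$.

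The success probability is thus at most $o(1)+\Delta^{3n/2}(\rho_1\cdots\rho_p)^{-1/2}$. The last term is at most $\Delta^{-4n}$ if $n\le r$, and at most $\Delta^{-d/8}$ if $r<n\le d/4$. ∎

**Proof of Theorem 3.** *Converse.* If $\Delta\le(1-\varepsilon)\sqrt{8\log k}$, use the first argument above with $n=1$.

Suppose instead that $\Delta\le(1-\varepsilon)\sqrt{2\pi e}\,|\Sigma|^{1/2k}$. Bounding the density of $X$ on the set $\|x\|^2_{\Sigma^{-1}}\ge(1-\varepsilon)k$ shows that the success probability is at most

$$\Pr\big(\chi_k^2\le(1-\varepsilon)k\big)+\frac{\Delta^ke^{-(1-\varepsilon)k/2}}{(2\pi)^{k/2}|\Sigma|^{1/2}}\le o(1)+\big((1-\varepsilon)e^{\varepsilon/2}\big)^k=o(1).$$

*Achievability.* Let $\eta=\varepsilon/10$, let $\kappa$ be as in Lemma 7, and let $P$ project onto the span of the spikes. Put

$$\mathcal B=\{x:\ \|x\|_{\Sigma^{-1}}\le(1+\eta)\sqrt k\}.$$

Then $X\in\mathcal B$ with probability $1-o(1)$. An error requires a *competitor*, meaning a nonzero $t\in\mathbb Z^k$ with $\|X+\Delta t\|_{\Sigma^{-1}}\le\|X\|_{\Sigma^{-1}}$. We split the competitors by length.

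*Short competitors, $\|t\|\le\kappa\sqrt k$.* By Lemma 7, with probability $1-o(1)$ all such $t$ satisfy $\|t\|^2_{\Sigma^{-1}}\ge(1-\eta)\|t\|^2$. Given $\Sigma$, a fixed $t$ competes with probability at most $\exp(-\Delta^2\|t\|^2_{\Sigma^{-1}}/8)$. By (F2), these probabilities sum to at most $6k^{1-(1-\eta)(1+\varepsilon)^2}=o(1)$.

*Intermediate competitors, $\kappa\sqrt k\le\|t\|\le\sqrt k/\eta$.* If $X\in\mathcal B$, a competitor has $\|(I-P)t\|\le\|t\|_{\Sigma^{-1}}\le3\sqrt k/\Delta$. So it lies in the uniformly rotated ellipsoid

$$\{u:\ \Delta^2\|(I-P)u\|^2/9+\eta^2\|Pu\|^2\le2k\}.$$

By Lemma 6 and (F2), the expected number of integer points of norm at least $\kappa\sqrt k$ in this ellipsoid is at most

$$\Big(1+\frac1{2\kappa}\Big)^k(4\pi e)^{k/2}\Big(\frac3\Delta\Big)^{k-r}\eta^{-r}.$$

This is $o(1)$, since $\Delta\to\infty$.

*Long competitors, $\|t\|\ge\sqrt k/\eta$.* If $X\in\mathcal B$, a competitor satisfies $X+\Delta t\in\mathcal B$. Let $f(u)=\Pr(X+\Delta u\in\mathcal B)$, with the probability taken over both $U$ and $X$. This function is radial by invariance, and nonincreasing along rays by (F5). Its integral is $\mathrm{vol}(\mathcal B)/\Delta^k$. Lemma 6 and (F2) give

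$$\sum_{\|t\|\ge\sqrt k/\eta}f(t)\le\Big(\frac{(1+\eta/2)(1+\eta)}{1+\varepsilon}\Big)^k=o(1).\qquad∎$$

## Appendix F. Auxiliary technical lemmas

**(F1) Gaussian concentration** [Ver18]. For $g\sim\mathcal N(0,I_p)$, we have $\Pr(\|g\|\ge\sqrt p+x)\le e^{-x^2/2}$. For a $p\times r$ standard Gaussian matrix with $r\le p$, the largest singular value is at most $\sqrt p+\sqrt r+x$ and the smallest is at least $\sqrt p-\sqrt r-x$, each except with probability $e^{-x^2/2}$. Consequently, for $B=B(\eta)$ large, the sample covariance of $Bp$ independent $\mathcal N(0,\Gamma)$ vectors in $\mathbb R^p$ lies between $(1-\eta)\Gamma$ and $(1+\eta)\Gamma$, except with probability $2e^{-p}$.

**(F2) Counting and volume.** For $\lambda\ge1$,

$$\sum_{t\in\mathbb Z^p}e^{-\lambda\|t\|^2}\le(1+3e^{-\lambda})^p .$$

If $3pe^{-\lambda}\le1$, the sum over $t\ne0$ is at most $6pe^{-\lambda}$. The ball of radius $\sqrt p$ in $\mathbb R^p$ has volume at most $(2\pi e)^{p/2}$.

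**(F3) Smoothing.** Let $\tau\ge1$. A Gaussian vector in $\mathbb R^p$ with any mean and with covariance $\succeq\frac12\tau^2I$ is, modulo $\mathbb Z^p$, within total variation $O(pe^{-\pi^2\tau^2})$ of uniform. To see this, split off an independent $\mathcal N(0,\frac12\tau^2I)$ summand and apply Poisson summation in each coordinate.

**(F4) Transference** [Ban93]. For a full-rank lattice in $\mathbb R^p$, the covering radius times the length of a shortest nonzero dual vector is at most $p/2$.

**(F5) Anderson's inequality** [And55]. If $X$ is a centered Gaussian vector and $\mathcal B$ is convex and symmetric, then for every $u$ the function $\alpha\mapsto\Pr(X+\alpha u\in\mathcal B)$ is nonincreasing on $[0,\infty)$.
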